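# Filling objects and the Nielsen–Thurston classification in generalised braid groups

Claude

*Autonomous unpublished manuscript*

## Abstract

Heng classified the elements of the rank two generalised braid groups by their mass growth, and conjectured that those of positive mass growth are pseudo-Anosov in the sense of Fan–Filip–Haiden–Katzarkov–Liu. We prove a classification of this kind in every rank. For any $ADE$ graph, a braid of positive mass growth either stretches every non-zero object of the zigzag category at the same exponential rate, or commutes with a non-periodic braid under which some non-zero object stays bounded. In type $A$ the second alternative is precisely topological reducibility, and Heng's conjecture follows. The main step is to show that spherical objects are built along trees. This lets any *filling* object measure their mass, even when it does not generate the category.

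## Introduction

### Generalities: from rank two to higher rank

The main theorem of Heng's thesis [H] sorts the elements of $\mathbb B(I_2(n))$ into periodic, reducible and pseudo-Anosov braids, the last being those whose mass growth $h_0$ is positive. In higher rank positivity no longer suffices, since a braid may stretch a proper subcategory and do nothing elsewhere. The appropriate notion is that of [FFHKL], which requires *all* non-zero objects to grow at the same exponential rate. For surfaces, Thurston's theorem accounts for every failure of the corresponding property by a reduction. This leads to the following question:

> If some object grows more slowly than the category, must the braid be reducible?

Bapat–Deopurkar–Licata [BDL1] proposed a classification along these lines. Heng–Licata–Yacobi [HLY] characterised the periodic elements in all finite types, and named the pseudo-Anosov case as the next step. Bae–Lee [BL] constructed pseudo-Anosov autoequivalences from symplectic topology, and Gong–Wang–Xue [GWX] obtained entropy bounds for $ADE$ braids from surfaces. Here we treat arbitrary braids, with no surface model.

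### The main results

Let $\Gamma$ be a connected $ADE$ graph with vertex set $I$. Its generalised braid group $\mathbb B$ acts by spherical twists on the 2-Calabi–Yau zigzag category $\mathcal D$, which is generated by $G=\bigoplus_{i\in I}P_i$. Write $m(X)$ for the mass of $X$, so that
$$h_0(\beta)=\lim_{n\to\infty}\tfrac1n\log m(\beta^nG).$$

**Definition.** A braid $\beta\in\mathbb B$ is

- *periodic* if a non-zero power of it is central;
- *reducible* if it commutes with a non-periodic $\gamma\in\mathbb B$ such that, for some $Y\neq0$, the objects $\gamma^nY$ ($n\in\mathbb Z$) have bounded mass and bounded cohomological degrees;
- *pseudo-Anosov* if $\lim_n\frac1n\log m(\beta^nY)=h_0(\beta)>0$ for every $Y\ne0$.

The braid $\gamma$ stands in for a multitwist along a reduction system.

**Theorem A.** *Every $\beta\in\mathbb B$ with $h_0(\beta)>0$ is reducible or pseudo-Anosov. More precisely, for any $\beta\in\mathbb B$ and any $Y\neq0$, at least one of the following holds:*

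1. *there is a constant $C$ with $m(\beta^nG)\le Cn^2\,m(\beta^nY)$ for all $n\geq1$;*
2. *$\beta$ is reducible, and if $Y$ is spherical then $\gamma$ can be chosen with $\gamma Y\cong Y$.*

For spherical objects, the analogues of simple curves, this gives a purely group-theoretic criterion (Corollary 4.1). Theorem A also applies to non-simply-laced braid groups acting through their foldings into $ADE$ braid groups, with $\gamma$ in the larger group.

We say that $Y$ *fills* if, for every $c$, only finitely many $v\in\mathbb B$ move $Y$ into cohomological degrees $[-c,c]$. Let $w(X)$ be the number of integers in the smallest interval containing the degrees of $X$.

**Theorem B.** *If $Y$ fills, there is a constant $C$ such that every $X$ with $\operatorname{Hom}^1(X,X)=0$ satisfies*
$$m(X)\le C\,w(X)\,\dim\operatorname{Hom}^*(Y,X).$$

The factor $w(X)$ cannot be removed (Example 2.5). Finally, we compare with the classical theory.

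**Theorem C.** *In type $A$, a braid is reducible if and only if it is reducible as a mapping class, and every pseudo-Anosov mapping class is pseudo-Anosov on $\mathcal D$. The pseudo-Anosov elements of $\mathbb B(I_2(n))$ in the sense of [H] are pseudo-Anosov in the sense of [FFHKL], as conjectured in [H].*

In types $D$ and $E$ we do not prove that a reducible braid has a power normalising a proper non-trivial parabolic subgroup; see the Afterword. Nor do we analyse the braids with $h_0=0$ further.

### Outline of the paper

Section 1 collects background. Section 2 constructs the tree models and proves Theorem B. Section 3 attaches a braid to a non-filling object. Section 4 proves Theorems A and C.

### Notation and conventions

We work over $\mathbb C$, and write $\hom$ and $\hom^*$ for the dimensions of $\operatorname{Hom}$ and $\bigoplus_j\operatorname{Hom}^j$. The letters $C,c$ denote constants that may change from line to line. The notation $\mathcal X*\mathcal Y$ denotes the middle terms of triangles $X\to Z\to Y\to$ with $X\in\mathcal X$ and $Y\in\mathcal Y$.

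## 1. Background

### 1.1 Generalised braid groups

We use the following classical facts [BS, D]. Write $u\le v$ if $u^{-1}v$ is a positive word in the generators $\sigma_i$. This is a lattice order with finite intervals. It is invariant under left multiplication, and under right multiplication by the Garside element $\Delta$. Every braid lies between $\Delta^{-c}$ and $\Delta^c$ for some $c$, and $[1,\Delta]$ is the Weyl group with its weak order. The centre is generated by $\Delta$ or $\Delta^2$. The group $\mathbb B$ has cohomological dimension $|I|$, so it is torsion-free and contains no $\mathbb Z^{|I|+1}$.

### 1.2 The zigzag category

The zigzag algebra $A$ has a basis of idempotents, arrows $(i|j)$ and loops $x_i$, in degrees $0$, $1$ and $2$. We have $(i|j)(j|i)=x_i$, and all other products of basis elements of positive degree vanish. The category $\mathcal D$ consists of the perfect dg $A$-modules. It is 2-Calabi–Yau. The graded homotopy category used in [H] maps to it by collapsing $\langle1\rangle[1]$, and this preserves minimal complexes.

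Every object has a minimal model
$$X=\Big(\bigoplus_{i,k}V_i^k\otimes P_i[-k],\ d\Big),$$
where the entries of $d$ are arrows, which preserve $k$, and loops, which lower $k$ by one. The equation $d^2=0$ says exactly that the arrows make each $V^k$ a module over the preprojective algebra $\Pi$, and any such data define an object.

The standard $t$-structure has heart $\mathcal H=\operatorname{mod}\Pi$, simple objects $P_i$, and cohomology $H^k(X)=V^k$. We put $m(X)=\sum_k\dim V^k$. Up to constants, this is the mass for any stability condition with heart $\mathcal H$. It is subadditive on triangles, and
$$m(gX)\le m(gG)\,m(X),\qquad \hom^*(X,Y)\le C\,m(X)\,m(Y).$$
Since $\Pi$ is finite-dimensional, the dimension of a module is at most $C$ times that of its socle, or of its top. The Euler form of $\mathcal D$ is the positive definite form on the root lattice.

The twists act by simple tilts, and $\Delta$ permutes the $P_i$ up to the shift $[-1]$; see [BT, LQ]. Explicitly,
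$$\sigma_i\mathcal D^{\le-1}=\mathcal D^{\le-1}*\operatorname{add}P_i,\qquad \Delta\mathcal D^{\le0}=\mathcal D^{\le1},$$
and therefore
$$
\begin{aligned}
\sigma_i\mathcal D^{\ge0}&=\{X\in\mathcal D^{\ge0}:\operatorname{Hom}(P_i,X)=0\},\\
\sigma_i^{-1}\mathcal D^{\le0}&=\{X\in\mathcal D^{\le0}:\operatorname{Hom}(X,P_i)=0\}.
\end{aligned}\tag{1}
$$
Thus $v\mathcal D^{\le0}$ increases with $v$, and $v\mathcal D^{\ge0}$ decreases. We write $H_v^k$ for cohomology with respect to $v\mathcal H$.

For $1\le v\le\Delta$, the heart $v\mathcal H$ is the tilt at a torsion pair $(\mathcal T_v,\mathcal F_v)$ of $\mathcal H$, with $\mathcal T_v=\mathcal H\cap v\mathcal D^{\le-1}$. The pair $(\mathcal F_v,\mathcal T_v[-1])$ is then a torsion pair in $v\mathcal H$.

Lastly, Licata–Queffelec [LQ], following Brav–Thomas [BT], recover the Garside length of $g$ from the degrees of $gG$. We only need the consequence:
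$$\text{for each }c,\text{ only finitely many }g\text{ have }gG\in\mathcal D^{[-c,c]}.\tag{2}$$

## 2. Filling objects and tree models

A filling object detects the two ends of any complex. We shall use this to cut a rigid complex into narrow pieces at small cost.

### 2.1 What a filling object detects

**Lemma 2.1.** *An object $Y$ fills if and only if there are $u,v\in\mathbb B$ such that, for all $i$,*
$$Y\in u\mathcal D^{\le0},\quad \operatorname{Hom}(Y,uP_i)\ne0,\qquad Y\in v\mathcal D^{\ge0},\quad\operatorname{Hom}(vP_i,Y)\ne0.$$
*In that case:*

(a) *there is $s$ such that, if $k$ is the lowest or highest degree of an object $Z\neq0$, then $\operatorname{Hom}^j(Y,Z)\ne0$ for some $j$ with $|j-k|\le s$;*

(b) *for every $L$ there is $C_L$ such that $m(Z)\le C_L\hom^*(Y,Z)$ whenever $w(Z)\le L$.*

*Proof.* Suppose that $Y$ fills, and start with any $u$ such that $Y\in u\mathcal D^{\le0}$. While some $\operatorname{Hom}(Y,uP_i)$ vanishes, replace $u$ by $u\sigma_i^{-1}$. By (1), the object $u^{-1}Y$ stays in $\mathcal D^{\le0}$. Its lowest degree cannot decrease, because $u\mathcal D^{\ge0}$ grows. The process therefore stops. The construction of $v$ is dual.

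Now suppose that $u$ and $v$ exist. If $a$ is the lowest degree of $Z$ for $u\mathcal H$, then
$$\hom(Y,Z[a])=\hom(H_u^0Y,H_u^aZ)\ge\operatorname{length}(\operatorname{soc}H_u^aZ)\ge c\,m(H_u^aZ).$$
Similarly, if $b$ is the highest degree of $Z$ for $v\mathcal H$, then
$$\operatorname{Hom}^{b+2}(Y,Z)^*=\operatorname{Hom}(H_v^bZ,H_v^0Y)\neq0.$$
Degrees for these two fixed hearts differ from the standard ones by a bounded amount, which proves (a).

The first estimate also bounds both $m(H^a_uZ)$ and $\hom^*(Y,\tau^u_{>a}Z)$ by $C\hom^*(Y,Z)$. Induction on the width with respect to $u\mathcal H$ gives (b).

Finally, if $g^{-1}Y$ has bounded degrees, then so does $\operatorname{Hom}^*(Y,gG)$. By (a), so does $gG$. Hence $Y$ fills by (2). ∎

### 2.2 Forests in bimodules

The next lemma is a bimodule version of Ringel's theorem that exceptional modules are tree modules [R]. Its proof is an instance of Belitskii's reduction algorithm, as developed in [S].

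**Lemma 2.2.** *Let $R$ be a finite-dimensional algebra, let $1=\sum_{s\in S}e_s$ be a decomposition into primitive orthogonal idempotents, and let $W$ be a finite-dimensional $R$-bimodule. If $x\in W$ satisfies $[x,R]=W$, then some $R^\times$-conjugate of $x$ is a sum of elements $x_{st}\in e_sWe_t$, one for each edge of a forest on $S$.*

*Proof.* Call a subspace of $W$ *homogeneous* if it is the sum of its intersections with the spaces $e_sWe_t$. We maintain a forest $T$ on $S$, a sum $x_T$ of the required form, a subalgebra $R'\subset R$, and an $R'$-sub-bimodule $W'\subset W$, subject to three conditions.

1. For each component of $T$, the sum $f$ of its idempotents is a primitive idempotent of $R'$.
2. The $R'$-bimodule $W'$ has a composition series of homogeneous subspaces.
3. After conjugating $x$, we have $x\in x_T+W'$ and $[x,R']=W'$.

Every such $f$ commutes with $x_T$. We begin with no edges, $R'=R$ and $W'=W$, and we are done once $W'=0$.

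Otherwise, let $W''$ be the largest proper term of the composition series. Write $W'/W''=\operatorname{Hom}(V_1,V_2)$ with $V_1,V_2$ simple $R'$-modules. The non-zero spaces $fV_j$ are lines decomposing $V_j$, so they define matrix units in $W'/W''$. By homogeneity, each matrix unit lifts to a single space $e_sW'e_t$.

The group $R'^\times$ acts by conjugation on the affine space $(x_T+W')/W''$. A point $y$ has an open orbit exactly when the derivation
$$\delta_y=[y,-]:R'\to W'/W''$$
is surjective. This holds for $x$, and there is at most one open orbit. So if we extend $T$ to a forest $T'$ with $x_{T'}\in x_T+W'$ and $\delta_{x_{T'}}$ surjective, we can conjugate $x$ into $x_{T'}+W''$. Condition 3 then holds for $W''$ and $R''=\ker\delta_{x_{T'}}$. It remains to choose $T'$ so that conditions 1 and 2 survive.

The restriction of $\delta_{x_T}$ to $\operatorname{rad}R'$ is a bimodule map. If it is non-zero, it is surjective, and we take $T'=T$. Then $R''+\operatorname{rad}R'=R'$, so the simple modules are unchanged and both conditions persist.

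If the restriction is zero, then $\delta_{x_T}$ factors through a semisimple algebra. It is therefore $[y,-]$ for some $y\in\operatorname{Hom}(V_1,V_2)$, and $y$ commutes with every $f$. Were $V_1\cong V_2$, the image of $\delta_x$ would consist of traceless matrices, contradicting surjectivity. Hence $V_1\not\cong V_2$, and $y=\sum_f fyf=0$.

Choose a map $p:V_1\to V_2$ of maximal rank that matches distinct lines with distinct lines. Add the homogeneous lifts of its matrix units to $x_T$. The new edges join disjoint pairs of components, so $T'$ is a forest. The derivation $\delta_{x_{T'}}=[p,-]$ is surjective because $p$ has maximal rank.

Now $R''=\{r:rp=pr\}$. Its simple modules are $\operatorname{im}p$, whichever of $\ker p$ and $\operatorname{coker}p$ is non-zero, and the simple $R'$-modules other than $V_1,V_2$. Each new component idempotent has rank one on exactly one of these and kills the others, which gives condition 1.

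Every simple $R'$-module has an $R''$-composition series made of sums of its coordinate lines. Each composition factor of $W''$ therefore has one made of sums of matrix-unit lines. Their preimages are homogeneous, which gives condition 2. ∎

### 2.3 Tree models of rigid objects

**Proposition 2.3.** *If $\operatorname{Hom}^1(X,X)=0$, then $X$ has a minimal model*
$$\Big(\bigoplus_{s\in S}N_s,\ d_0+\sum y_{st}\Big)$$
*with the following properties. Each block $N_s$ is preserved by $d_0$, lies in a single degree, and has mass bounded in terms of $\Gamma$. The maps $y_{st}:N_t\to N_s$ are indexed by the edges of a forest on $S$. Deleting any set of edges again gives a minimal complex.*

*Proof.* Orient $\Gamma$ and write $A=A_0\oplus J$. The subalgebra $A_0$ is spanned by the idempotents and the chosen arrows. The ideal $J$ is spanned by the opposite arrows and the loops, and satisfies $J^2=0$. Split the differential of a minimal model accordingly as $d=d_0+d_1$.

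Let $R$ be the algebra of degree zero endomorphisms with entries in $A_0$ that commute with $d_0$. Let $Z$ be the space of degree one endomorphisms with entries in $J$ that anticommute with $d_0$. Then $d_0+y$ is a differential for every $y\in Z$. Put
$$W=Z\big/\{[d_0,h]: h\text{ has degree zero and entries in }J\}.$$

Every $y\in Z$ is a cocycle for $d$. By hypothesis $y=[d,r+h]$, where $r$ has entries in $A_0$ and $h$ has entries in $J$. Separating the two parts gives $r\in R$ and $y=[d_1,r]+[d_0,h]$. Thus $[d_1,R]=W$.

The map $d_0$ makes each $V^k$ a representation of a Dynkin quiver. Decompose these into indecomposables, which have bounded dimension by Gabriel's theorem. These are the blocks $N_s$. Their projections $e_s$ are primitive in $R$, since the elements with arrow entries form a nilpotent ideal.

Apply Lemma 2.2 to $d_1$, and lift the resulting terms to $e_sZe_t$. Conjugation by $R^\times$ and by the automorphisms $1+h$ shows that the new complex is isomorphic to $X$. ∎

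Deleting edges splits the complex into the direct sum of the resulting components, and does not change its mass. Its effect on morphisms is controlled as follows.

**Lemma 2.4.** *Fix $Y$. Deleting an edge changes the differential of the morphism complex from $Y$ to $X$ by an operator of rank at most $C_Y$. This operator is supported within $C_Y$ of the degrees of the edge.*

*Proof.* The edge joins two blocks of bounded mass whose degrees differ by at most one, and $A$ lives in degrees $0,1,2$. ∎

### 2.4 Proof of Theorem B

Take the tree model of $X$ and put $f=\hom^*(Y,X)$. For an integer $a$, let $X^{(a)}$ be obtained by deleting all edges between degrees $a$ and $a-1$. By Lemma 2.4 there is $L>s$, depending only on $Y$, such that
$$\operatorname{Hom}^j(Y,X^{(a)})\cong\operatorname{Hom}^j(Y,X)\qquad\text{for }|j-a|\ge L-s.$$
Call a component of $X^{(a)}$ *long* if it reaches a degree at distance at least $L$ from $a$. By Lemma 2.1(a), each long component contributes to one of these spaces. Hence there are at most $f$ long components.

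Return to the original forest. In a forest, any $f$ disjoint subtrees can be separated from one another by deleting at most $f$ edges. Separate the long components in this way. Afterwards no component meets both a degree $\ge a+L$ and a degree $\le a-L$.

Do this for each of the $w(X)$ values of $a$ in the degree range of $X$, and call the result $X'$. We have deleted at most $f\,w(X)$ edges, and every component of $X'$ has width at most $2L$. Lemmas 2.1(b) and 2.4 now give
$$m(X)=m(X')\le C\hom^*(Y,X')\le C\big(f+Cf\,w(X)\big).\qquad∎$$

**Example 2.5.** In type $A_3$, let $M$ be the projective $\Pi$-module with top and socle $P_2$, and let $Y=P_1\oplus P_3\oplus M$. Then $Y$ fills, by Lemma 2.1 with $u=v=1$. The twist $\sigma_1$ shifts $P_1$ and fixes the other two summands. So $\hom^*(Y,\sigma_1^nP_2)$ is constant, although $\sigma_1^nP_2$ has mass $n+1$ and width $n$. Theorem B is therefore sharp. As $\hom^*(P_2,\sigma_1^nP_2)$ is unbounded, $Y$ does not split-generate $\mathcal D$.

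## 3. The braid attached to a non-filling object

We now associate to a non-filling object a canonical ray in $\mathbb B$. Two finiteness statements will make this ray eventually periodic.

### 3.1 Finiteness

The first is an asymptotic form of the spread reduction in [BDL2] and [HW].

**Lemma 3.1.** *A family of objects with bounded width and bounded $\hom^*(X,X)$ has bounded mass.*

*Proof.* We show that there is no sequence $X_n\in\mathcal D^{[-s,0]}$ with $m_n=m(X_n)\to\infty$ and $\hom^*(X_n,X_n)=o(m_n^2)$. Take a counterexample with $s$ minimal. Positive definiteness of the Euler form excludes $s=0$.

Put $M=H^0X_n$ and $M'=H^{-s}X_n$, suppressing $n$. Then
$$\hom(M,M')=\hom(X_n,X_n[-s])=o(m_n^2).$$
For $1\le v\le\Delta$, let $t_v$ denote the torsion subobject for $\mathcal T_v$. Choose $v$ of maximal length such that $\dim t_vM'=o(m_n)$ along a subsequence, and pass to that subsequence. We claim that $F=M/t_vM$ also has dimension $o(m_n)$.

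If not, then along a further subsequence some simple object $E=vP_i$ of $v\mathcal H$ has $\hom(F,E)\ge c\,m_n$. Being a quotient of $F$ in $v\mathcal H$, it lies in $\mathcal F_v\subset\mathcal H$. Its class is a positive root, so $v\sigma_i\le\Delta$. Write $t_{v\sigma_i}M'/t_vM'=E^{\oplus b}$. Then
$$c\,m_nb\le\hom(M,M'/t_vM')\le\hom(M,M')+C\,m_n\dim t_vM'=o(m_n^2).$$
So $b=o(m_n)$, contradicting the choice of $v$. This proves the claim.

With respect to $v\mathcal H$, the object $X_n$ lies in degrees $[-s-1,0]$. Its two extreme pieces are $(t_vM')[s]$ and $F$, both of mass $o(m_n)$. Truncating them away, applying $v^{-1}$ and shifting gives a counterexample with smaller $s$. ∎

Objects of bounded mass can still move in families, so we retain only numerical information. The *type* of $X$ is the function $(v,k)\mapsto\dim H^k(v^{-1}X)$. Types are ordered pointwise, and $\mathbb B$ acts on them preserving the order. A type is *minimal* if it is minimal among the types of non-zero objects.

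**Lemma 3.2.** *The type of any non-zero object dominates a minimal type. With mass and degrees bounded, there are only finitely many minimal types, and only finitely many spherical objects up to isomorphism.*

*Proof.* Fix the spaces $V_i^k$. The minimal differentials form an affine variety, on which each value of the type is upper semicontinuous. There are countably many values, so every irreducible component has a complex point where they all attain their minimum on that component.

Consequently, the non-zero types with given bounds on mass and degrees contain a finite subset such that each of them dominates a member of that subset. The bounds pass to smaller types, and both statements about types follow.

A spherical object has $\operatorname{Hom}^1(X,X)=0$. Its isomorphism class is therefore open in the variety of differentials, which proves the last statement. ∎

### 3.2 The canonical ray

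For $Y\neq0$ put $\mathcal L(Y)=\{v\in\mathbb B:Y\in v\mathcal D^{\ge0}\}$. This set is non-empty and closed downwards.

**Lemma 3.3.** *The set $\mathcal L(Y)$ is closed under joins.*

*Proof.* Suppose that it contains $v\sigma_i$ and $v\sigma_j$. By (1), neither $vP_i$ nor $vP_j$ has a non-zero map to $Y$. The objects successively tilted along $\sigma_i\vee\sigma_j$ are extensions of $P_i$ and $P_j$. So (1) gives $v(\sigma_i\vee\sigma_j)\in\mathcal L(Y)$.

For $x,y\in\mathcal L(Y)$, the steps $v\to v\sigma_i$ within the finite set $\mathcal L(Y)\cap[x\wedge y,x\vee y]$ are thus locally confluent. By the diamond lemma, there is a unique terminal element reachable from $x\wedge y$. It lies above both $x$ and $y$, so it equals $x\vee y$. ∎

For $N\geq0$, let $v_N=v_N(Y)$ be the largest element of $\mathcal L(Y)$ below $\Delta^N$. The element $v_{N+1}\Delta^{-1}$ is a candidate for $v_N$, so $v_{N+1}\le v_N\Delta$. Hence
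$$v_{N+1}=\max\big(\mathcal L(Y)\cap[v_N,v_N\Delta]\big).\tag{3}$$

For sequences in $\mathbb B$, write $x\preceq y$ if $x_N\le y_N\Delta^c$ for some $c$ and all $N$. Write $x\approx y$ if $x\preceq y\preceq x$; equivalently, the set $\{x_N^{-1}y_N\}$ is finite. The ray has the following maximality property:
$$x\preceq(\Delta^N)_N\ \text{ and }\ x_N^{-1}Y\in\mathcal D^{\ge-c}\text{ for all }N\quad\Longrightarrow\quad x\preceq v(Y).\tag{4}$$
Indeed, after enlarging $c$, the element $x_N\Delta^{-c}$ is a candidate for $v_N$.

The ray depends only on the type of $Y$. It follows from (4) that $v(hY)\approx h\,v(Y)$ for all $h\in\mathbb B$, and that $v(Y)\preceq v(Y')$ when $Y'$ is a non-zero summand of $Y$.

**Proposition 3.4.** *Let $Y\ne0$ be a finite direct sum of objects, each spherical or of minimal type. Suppose that $Y$ does not fill. Then there is a non-periodic $\gamma$ such that:*

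1. *$\gamma$ fixes the type of each given summand, and fixes each spherical summand;*
2. *$v_{N+p}=\gamma v_N$ for some $p\geq1$ and all large $N$;*
3. *every $h$ with $h\,v(Y)\approx v(Y)$ commutes with a positive power of $\gamma$.*

*Proof.* Let the *state* of $v$ record the types of the summands of $v^{-1}Y$, together with the isomorphism classes of the spherical ones. By Lemmas 3.1 and 3.2, only finitely many states occur when $v^{-1}Y$ has bounded degrees.

The objects $v_N^{-1}Y$ lie in $\mathcal D^{\ge0}$, and their degrees are bounded above because $v_N\ge v_0$. So some $v_{N_0}$ and $v_{N_0+p}$ have the same state. Put $\gamma=v_{N_0+p}v_{N_0}^{-1}$. This gives part 1. By (3), the step $v_N^{-1}v_{N+1}$ depends only on the state of $v_N$, which gives part 2.

Since $Y$ does not fill, two distinct braids have the same state. Hence some $g\neq1$ fixes the type of $Y$. Choose $q\geq 1$ with $g^{\pm1}\le\Delta^q$. By (4), both sequences $g^{\pm\lfloor N/q\rfloor}$ are $\preceq v(Y)$. If $\gamma$ were trivial, the ray would be bounded, and all powers of $g$ would lie in one interval $[\Delta^{-c},\Delta^c]$. This is impossible in a torsion-free group, so $\gamma\ne1$.

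No non-zero power of $\Delta$ fixes the type of $Y$. Thus $\gamma$ is not periodic.

Finally, if $h\,v(Y)\approx v(Y)$, then part 2 shows that the elements $\gamma^{-n}h\gamma^n$ with $n\geq0$ form a finite set. Two of them coincide, proving part 3. ∎

In particular, a sum of spherical objects fills exactly when no non-trivial braid fixes all its summands. Extracting a commuting element from an eventually periodic greedy sequence is a familiar device in Garside theory; compare [BGG].

### 3.3 Orbits that do not fill

Given $\beta$ and $Y$, write $Y_k=\bigoplus_{|j|\le k}\beta^jY$.

**Proposition 3.5.** *If $Y\neq0$ and no $Y_k$ fills, then $\beta$ is reducible. If $Y$ is spherical, $\gamma$ can be chosen to fix $Y$.*

*Proof.* If $Y$ is not spherical, replace it by an object whose type is minimal and dominated by that of $Y$. The new objects $Y_k$ still do not fill. Let $\gamma_k$ be the braid that Proposition 3.4 attaches to $Y_k$.

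We have $v(Y_{k+1})\preceq v(Y_k)$, and we claim that these rays are eventually equivalent. Otherwise, choose $|I|+1$ indices $k$ with $v(Y_{k+1})\not\approx v(Y_k)$. For $l>k$, the braid $\gamma_l$ fixes the type of $Y_k$, so it commutes with a power of $\gamma_k$. After passing to powers, our $|I|+1$ braids commute.

They must therefore satisfy a non-trivial relation. Let $k$ be the smallest index appearing in it. Then a positive power of $\gamma_k$ is a product of powers of the $\gamma_l$ with $l>k$, so it fixes the type of $Y_{k+1}$. The objects $v_N(Y_k)^{-1}Y_{k+1}$ consequently have bounded degrees. By (4) we get $v(Y_k)\preceq v(Y_{k+1})$, a contradiction.

Now $Y_{k-1}$ is a summand of $\beta Y_k$, which is a summand of $Y_{k+1}$. For large $k$ it follows that
$$\beta\,v(Y_k)\approx v(\beta Y_k)\approx v(Y_k).$$
So $\beta$ commutes with a positive power $\gamma$ of $\gamma_k$. This braid is not periodic and fixes the type of $Y$. It fixes $Y$ itself when $Y$ is spherical. ∎

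## 4. The classification theorem

### 4.1 Proof of Theorem A

If no $Y_k$ fills, Proposition 3.5 gives alternative 2.

Suppose that $Y_k$ fills. The objects $\beta^{\pm n}P_i$ are spherical, of width at most $Cn$. Apply Theorem B to them, first with the filling object $G$ and then with $Y_k$:
$$
\begin{aligned}
m(\beta^nG)&\le Cn\,\hom^*(G,\beta^nG)\le Cn\,m(\beta^{-n}G)\\
&\le Cn^2\hom^*(Y_k,\beta^{-n}G)\le Cn^2\,m(\beta^nY_k)\le Cn^2\,m(\beta^nY).
\end{aligned}
$$
This is alternative 1.

If $\beta$ is not reducible, this bound holds for every $Y\ne0$. Together with $m(\beta^nY)\le m(Y)\,m(\beta^nG)$, it shows that every non-zero object has growth rate $h_0(\beta)$. ∎

**Corollary 4.1.** *Suppose that $\beta$ lies in no subgroup isomorphic to $\mathbb Z^3$, and that no non-zero power of $\beta$ commutes with a conjugate of a generator. Then $\lim_n\frac1n\log m(\beta^nY)=h_0(\beta)$ for every spherical object $Y$.*

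*Proof.* By [BDL2], $Y$ is a shift of some $gP_i$. If the conclusion fails, Theorem A gives a non-periodic $\gamma$ that commutes with $\beta$ and fixes $Y$. By faithfulness [BT], $\gamma$ commutes with the twist $g\sigma_ig^{-1}$. The abelian group $\langle\beta,\gamma,\Delta^2\rangle$ has rank two, so a non-zero power of $\beta$ lies in $\langle\gamma,\Delta^2\rangle$. That power commutes with $g\sigma_ig^{-1}$, a contradiction. ∎

### 4.2 Type $A$ and rank two

We use two results of Khovanov–Seidel [KS] in type $A$. First, $gP_i$ is the complex of an arc: it has a minimal model whose summands and non-zero entries form a path. Second, $\hom^*$ between two such objects is twice the geometric intersection number of the arcs, with common endpoints counted as one half.

**Proposition 4.2.** *In type $A$, the braid $\gamma$ of Proposition 3.4 satisfies $m(\gamma^{-n}G)=O(n)$.*

*Proof.* Let $r_i^k(X)$ be the rank of
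$$\operatorname{Hom}(X,P_i[-k])\to\operatorname{Hom}(H^kX,P_i),$$
and put $r^k=\sum_ir^k_i$. Fix $P=v_0P_j$ and let $X_N=v_N^{-1}P$, which lies in $\mathcal D^{[-N,0]}$. We first show that
$$\sum_{k>-N}r^k(X_N)\le f:=|I|\,\hom^*(P,Y).\tag{5}$$

If there is a non-zero map $v_NP_i\to Y$, it is injective on $H^0_{v_N}$. Composing with it gives $\sum_kr_i^k(X_N)\le\hom^*(P,Y)$.

Suppose instead that $\operatorname{Hom}(v_NP_i,Y)=0$. We show by induction on $N$ that $r_i^k(X_N)\ne0$ forces $k=-N$. This is clear for $N=0$.

For $N\geq1$, let $\mathcal T$ be the torsion class $v_{N-1}\mathcal H\cap v_N\mathcal D^{\le-1}$. By (1) and (3) we have $v_N\sigma_i\not\le v_{N-1}\Delta$, so $E=v_NP_i[1]$ lies in $\mathcal T$. Choose a simple quotient $E'$ of $E$ in $v_{N-1}\mathcal H$. It also lies in $\mathcal T$, so $\operatorname{Hom}(E',Y)=0$.

A map $P\to E[-k-1]$ that is non-zero on $H^k_{v_N}$ induces a non-zero map $T\to E$, where $T$ is the torsion part of $H^{k+1}_{v_{N-1}}P$. In $v_N\mathcal H$, the map $T[-1]\to E[-1]$ is onto a simple object, and its kernel lies in $\mathcal T[-1]$. Hence $T\to E$ is onto in $v_{N-1}\mathcal H$. The composite $P\to E'[-k-1]$ is therefore non-zero on $H^{k+1}_{v_{N-1}}$. Induction gives $k+1=-(N-1)$, and (5) follows.

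Fix $a>-N$. Each component of the path model of $\tau_{\ge a}X_N$ contributes to $r^k(X_N)$ in its highest degree $k$. By (5), there are at most $f$ components. Each is a subpath, so at most $2f$ edges join degrees $a$ and $a-1$.

A functional on the top of $H^kX_N$ that kills the loop entries coming from degree $k+1$ defines a chain map. For $k>-N$, this top therefore has dimension at most $r^k(X_N)+2f\le3f$. So $\dim H^kX_N\le C$ for all $k>-N$.

The class of $X_N$ is a root, so the remaining cohomology $H^{-N}X_N$ has dimension $O(N)$. Thus $m(X_N)=O(N)$ for every $j$, and Proposition 3.4(2) finishes the proof. ∎

*Proof of Theorem C.* Suppose that $\beta$ is reducible, with $\gamma$ and $Y$ as in the definition. Every $Y_k$ has a bounded $\gamma$-orbit, so no $Y_k$ fills. We may therefore replace $\gamma$ by the braid constructed in Proposition 3.5.

By Proposition 4.2 and [KS], intersection numbers grow at most linearly under this braid. It is neither periodic nor pseudo-Anosov as a mapping class, so its canonical reduction system is non-empty. Since $\beta$ commutes with $\gamma$, it preserves this system.

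Conversely, suppose that $\beta$ preserves an essential multicurve. Let $T$ be the product of the Dehn twists along the $\beta$-orbit of an innermost component. Then $\Delta^2T^{-1}$ is non-periodic and commutes with $\beta$. It fixes the object of any arc inside that component, because both full twists shift this object by $[-2]$. So $\beta$ is reducible.

A pseudo-Anosov mapping class is thus not reducible. It has $h_0>0$, as intersection numbers grow exponentially [T]. By Theorem A it is pseudo-Anosov on $\mathcal D$.

Finally, by [H, Section 2.4.1], the category for $I_2(n)$ is the sum of two copies of the category for $A_{n-1}$. On each copy, the two generators act as the products of the odd and of the even half twists. These lift to a filling pair of multitwists on the hyperelliptic cover. Thurston's construction [T] represents every word in them by an affine map, which is either pseudo-Anosov or stretches lengths at most linearly under iteration.

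If $h_0(\beta)>0$, Theorem B with $Y=G$ shows that intersection numbers grow exponentially, which excludes the second case. So $\beta$ is pseudo-Anosov on each copy. The two growth rates agree, since tensoring with Heng's object $\Pi_1$ maps each copy into the other, commutes with the action, and changes mass by a bounded factor. ∎

## Afterword: reducibility and parabolic subgroups

For a non-empty proper subset $J\subset I$, the braid $\Delta^2\Delta_J^{-2}$ is non-periodic and fixes $P_j$ for all $j\in J$. Any braid commuting with a conjugate of $\Delta_J^2$ is therefore reducible. One would like to know that, up to powers, every reducible braid arises in this way. Theorem C proves this in type $A$. In types $D$ and $E$ the estimate (5) still holds, but the trees of Proposition 2.3 may branch, and we have not been able to bound the growth of $\gamma$.
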